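\documentclass[11pt]{amsart}
\usepackage{amssymb, tikz, enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\im}{im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Leg}{\Lambda}
\newcommand{\Sthree}{(S^{3},\xi_{std})}
\newcommand{\Hto}{\check{H}}
\newcommand{\Hbar}{\bar{H}}
\newcommand{\Fto}{\check{F}}
\newcommand{\Fbar}{\bar{F}}
\newcommand{\cred}{c_{red}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Lagrangian concordance needs arbitrarily many stabilizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

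\begin{abstract}
We show that no fixed number of stabilizations makes Lagrangian concordance of Legendrian knots flexible. For each $k$ there is a Legendrian knot in the standard contact $3$-sphere which has a decomposable Lagrangian disk filling and which, after $k$ positive and $k$ negative stabilizations, is not Lagrangian concordant to an unknot. Such a concordance is known to exist after sufficiently many stabilizations. More generally, no Legendrian tangle can serve as a loose chart for a $4$-dimensional version of the Eliashberg-Murphy $h$-principle. The obstruction is the reduced contact class in monopole Floer homology, which we detect using a cork twist.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In contact manifolds of dimension at least $5$, a single zigzag makes a Legendrian flexible. Legendrians containing a \emph{loose chart} are classified by formal data \cite{Murphy}, and Lagrangian embeddings with a loose negative end satisfy an existence $h$-principle \cite{EM}. The $3$-dimensional counterparts of the loose chart are the stabilizations $S_{\pm}$ of a Legendrian knot. Dimitroglou Rizell \cite{DR} proved that they too produce flexibility: A totally real concordance can be deformed to a Lagrangian concordance once both ends have been stabilized sufficiently many times with both signs.

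The number of stabilizations in that theorem depends on the concordance. Can it be chosen once and for all? A positive answer would extend the $h$-principle of \cite{EM} to concordances in dimension $4$, with a fixed collection of zigzags as the loose chart. This article shows that the answer is negative, and that it stays negative if the zigzags are replaced by any other local model.

We write $\Leg^{-} \prec \Leg^{+}$ if there is a Lagrangian concordance in the symplectization of $\Sthree$ with negative end $\Leg^{-}$ and positive end $\Leg^{+}$. The \emph{stabilization number} of a Legendrian knot is
\begin{equation*}
\st(\Leg) = \inf \left\{ k\ :\ S_{+}^{k}S_{-}^{k}\Leg \prec \Leg^{+} \text{ for some Legendrian unknot } \Leg^{+} \right\} \in \Z_{\geq 0} \cup \{\infty\}.
\end{equation*}
Dimitroglou Rizell and Golovko \cite[Theorem 5.7]{DRG:Instability} proved that $\st(\Leg)$ is finite whenever $\Leg$ has a decomposable Lagrangian disk filling. Our first theorem says that it is unbounded on this class of knots.

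\begin{thm}\label{Thm:Main}
For each $m \geq 2$ there is a Legendrian knot $\Leg_{m} \subset \Sthree$ with the following properties:
\begin{enumerate}
\item $\Leg_{m}$ has a decomposable Lagrangian disk filling with $m$ saddles.
\item If $a + b \leq 2m-1$ and $\min(a, b) \leq m-2$, then there is no Lagrangian concordance from $S_{+}^{a}S_{-}^{b}\Leg_{m}$ to a Legendrian unknot.
\end{enumerate}
In particular $m - 1 \leq \st(\Leg_{m}) < \infty$.
\end{thm}

It follows that each level of stabilization leaves infinitely many different knots.

\begin{cor}\label{Cor:Infinite}
For each $k$ there is a sequence $K_{1}, K_{2}, \dots$ of smoothly slice Legendrian knots with $\tb = -1-2k$ and $\rot = 0$, each stabilized $k$ times with each sign, such that $K_{j} \not\prec K_{i}$ whenever $i < j$.
\end{cor}

A \emph{Legendrian tangle} is a finite union $T$ of disjoint Legendrian arcs, properly embedded in a smooth closed ball in $(\R^{3}, \xi_{std})$. A Legendrian knot \emph{contains} $T$ if its preimage under some contact embedding of that ball is $T$. For example, containing a suitable $T$ is the same as being stabilized $k$ times with each sign. The next theorem rules out every possible choice of loose chart.

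\begin{thm}\label{Thm:Tangle}
For each Legendrian tangle $T$ there is a Legendrian knot $\Leg \subset \Sthree$ containing $T$ such that
\begin{enumerate}
\item $\Leg$ is smoothly concordant to a Legendrian unknot having the same $\tb$ and $\rot$, and
\item there is no Lagrangian concordance from $\Leg$ to any Legendrian unknot.
\end{enumerate}
\end{thm}

In dimensions at least $6$, one consequence of \cite{EM} is that a contractible flexible Weinstein domain which embeds smoothly in $\R^{2n}$ also embeds symplectically. This has no $4$-dimensional analogue either.

\begin{thm}\label{Thm:Embedding}
For each Legendrian tangle $T$ there is a contractible Weinstein $4$-dimensional domain with one handle of each index $0, 1, 2$, whose Legendrian attaching circle contains $T$, and which embeds in $\R^{4}$ smoothly but not symplectically.
\end{thm}

\subsection{Background and motivation}

Lagrangian concordance was introduced by Chantraine \cite{Chantraine}, who showed that it preserves $\tb$ and $\rot$. Finer obstructions come from augmentations and normal rulings \cite{EHK, CNS} and from Legendrian invariants in monopole knot homology \cite{BS}. All of these vanish for a knot which is stabilized with both signs. One might instead try to compare symplectic fillings of the Legendrian surgeries on the two ends, but Christian and Menke \cite{CM} showed that surgery on such a knot has an essentially unique exact filling.

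On the flexible side, Lin \cite{Lin} constructed exact Lagrangian caps for sufficiently stabilized knots. The approximation theorem of \cite{DR} was used in \cite{DRG:Instability, DRG:Fillable} to reverse decomposable concordances after stabilization, and so to show that $\prec$ is not a partial order. Guadagni \cite{Guadagni} has proposed explicit diagrammatic moves for such reversals. We are not aware of an earlier example in $\Sthree$ for which one stabilization of each sign was shown to be insufficient.

The corresponding question for Legendrian isotopy was answered long ago. Smoothly isotopic knots with the same classical invariants become Legendrian isotopic after stabilization \cite{FT}, and Etnyre and Honda \cite{EH} proved that the number of stabilizations needed is unbounded. Their argument decomposes a connected sum along convex spheres. It does not apply to concordances, which need not preserve the smooth knot type.

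\subsection{Overview of the obstruction}

A concordance $\Leg^{-} \prec \Leg^{+}$ gives a symplectic cobordism between the Legendrian surgeries on its ends. If $\Leg^{+}$ is an unknot then the top of this cobordism is a lens space. Consequently the reduced contact class $\cred$ vanishes at the bottom, and on every contact manifold which is symplectically cobordant to the bottom. So we need to find a contact manifold with $\cred \neq 0$ lying below the surgery on a slice knot with many zigzags.

It will be the boundary of a Mazur manifold $C$. The attaching circle $B \subset S^{1} \times S^{2}$ of $C$ is a core with $m$ Whitehead doubles attached, and it has $\tb = 2m$. We can therefore add $2m-1$ zigzags and still obtain the framing $0$. For this framing $\partial C$ bounds a second contractible manifold $C'$, obtained by exchanging a dot and a zero in the Kirby diagram. If $\cred$ were zero then $C$ and $C'$ would pair in the same way with the contact class. A sphere of square $-1$ shows that they do not.

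To return to $S^{3}$ we cancel the $1$-handle of $C$. Canceling it in the obvious way turns $B$ into a knot of large slice genus. We will find a different canceling circle which turns $B$ into a Lagrangian slice knot.

\subsection{Comparison with earlier techniques}

Several of the ingredients are borrowed. Surgering the two ends of a concordance to obtain a symplectic cobordism follows Baldwin and Sivek \cite{BS}. The reduced contact class was used to obstruct planarity by Ozsv\'{a}th, Stipsicz, and Szab\'{o} \cite{OSS}, and Mark and Tosun \cite{MT} use Floer homology to obstruct contact type embeddings in $\R^{4}$.

Detecting a cork twist with a sphere of square $-1$ is an argument of Akbulut and Matveyev \cite{AM}. Akbulut and Karakurt \cite{AK} showed that the contact classes of certain cork boundaries have nonzero reduced part. Increasing $\tb$ by running a knot over a $1$-handle is familiar from \cite{AY, CFHH}. Our choice of canceling circle is a Legendrian form of the concordance light bulb trick of Yildiz \cite{Yildiz} and Davis, Nagel, Park, and Ray \cite{DNPR}. What we add is that the cork twist can be detected in the presence of arbitrarily many zigzags, and that the resulting Mazur manifolds sit inside of the traces of stabilized Lagrangian slice knots.

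\subsection{Organization of this article}

\S \ref{Sec:Setup} fixes conventions for concordances and for fronts in $S^{1} \times S^{2}$. In \S \ref{Sec:Floer} we list the results from monopole Floer homology that we need and prove a criterion for $\cred \neq 0$. The knots $\Leg_{m}$ are constructed in \S \ref{Sec:Knots}, and the theorems are proved in \S \ref{Sec:Proofs}. Appendix \ref{App:Cobordism} contains the proof of a standard lemma on Lagrangian disks.

\section{Geometric setup, surgeries, and fronts}\label{Sec:Setup}

Contact manifolds are connected and cooriented, and knots are oriented. A \emph{strong cobordism} from $(Y^{-}, \xi^{-})$ to $(Y^{+}, \xi^{+})$ is a compact symplectic $4$-manifold with concave boundary $(Y^{-}, \xi^{-})$ and convex boundary $(Y^{+}, \xi^{+})$.

\subsection{Concordances and surgeries}

A \emph{Lagrangian concordance} from $\Leg^{-}$ to $\Leg^{+}$ is an embedded Lagrangian cylinder in $(\R_{s} \times S^{3}, d(e^{s}\alpha_{std}))$ which agrees with $\R \times \Leg^{\pm}$ for $\pm s \gg 0$. Concordances can be concatenated. They can also be stabilized \cite{Chantraine, CNS}:
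\begin{equation}\label{Eq:Stabilize}
\Leg^{-} \prec \Leg^{+} \implies S_{\pm}\Leg^{-} \prec S_{\pm}\Leg^{+}.
\end{equation}

Attaching a Weinstein $2$-handle \cite{Weinstein} along a Legendrian knot performs \emph{Legendrian surgery}, whose framing is one less than the contact framing. We write $Y(\Leg)$ for the contact manifold obtained by Legendrian surgery on $\Leg \subset \Sthree$.

\begin{lemma}\label{Lemma:Cobordism}
If $\Leg^{-} \prec \Leg^{+}$ then there is a strong cobordism from $Y(\Leg^{-})$ to $Y(\Leg^{+})$.
\end{lemma}

See Appendix \ref{App:Cobordism} for a proof.

Following \cite{EHK}, a \emph{decomposable} filling is built from disks bounded by split standard unknots, Legendrian isotopies, and \emph{saddles}. Going upward, a saddle takes two cusps which face each other along a short horizontal arc and replaces them with two horizontal strands. It can be performed in an arbitrarily small neighborhood of that Legendrian arc. The inverse operation on fronts is a \emph{pinch}.

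\subsection{Fronts in $S^{1} \times S^{2}$}\label{Sec:Fronts}

Give $S^{1} \times B^{3}$ its standard Weinstein structure. We draw Legendrian links in its boundary in the standard form of Gompf \cite[\S 2]{Gompf}. So a link is described by a front in the annulus $S^{1} \times \R$, and it lies in a neighborhood $J^{1}S^{1}$ of the Legendrian core $S^{1} \times \{pt\}$. We set
\begin{equation*}
\tb = \text{writhe} - \#(\text{right cusps}), \quad \rot = \tfrac{1}{2}\big(\#(\text{down cusps}) - \#(\text{up cusps})\big).
\end{equation*}
A horizontal strand has $\tb = \rot = 0$.

Placing the annulus in the plane turns the front into a diagram for a smooth link in $S^{3}$, which we call its \emph{closure}. Let $A \subset S^{3}$ be the unknotted axis of the annulus. The following facts are from \cite[\S 2]{Gompf}:
\begin{enumerate}
\item The Weinstein domain obtained by attaching handles along a Legendrian link has a Kirby diagram consisting of a dotted circle $A$ and the closure of the link, with framings $\tb - 1$.
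\item Its first Chern class is represented by the cocycle whose value on each $2$-handle is the rotation number of the attaching circle.
\end{enumerate}

\section{The reduced contact class}\label{Sec:Floer}

\subsection{Review of monopole Floer homology}

We use $\F = \Z/2\Z$ coefficients. For a closed, connected, oriented $3$-manifold $Y$, write $\Hto(Y)$ and $\Hbar(Y)$ for the ``to'' and ``bar'' versions of the monopole Floer homology of $-Y$. They are $\F[[U]]$ modules, related by a module map
\begin{equation*}
i: \Hbar(Y) \rightarrow \Hto(Y).
\end{equation*}
A connected cobordism $W$ from $Y^{-}$ to $Y^{+}$ with a spin$^{c}$ structure $\mathfrak{s}$ determines maps
\begin{equation*}
\Fto_{W, \mathfrak{s}}: \Hto(Y^{+}) \rightarrow \Hto(Y^{-}), \quad \Fbar_{W, \mathfrak{s}}: \Hbar(Y^{+}) \rightarrow \Hbar(Y^{-}).
\end{equation*}
We omit $\mathfrak{s}$ when it is determined by context. The first three properties below are from \cite{KM} and \cite[\S 2]{KMOS}. Homology spheres are integral.

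\begin{enumerate}[label=(M\arabic*)]
\item\label{M:Maps} The cobordism maps commute with $U$ and $i$. If $W = W_{1} \cup W_{2}$ is divided along a homology sphere, with $W_{1}$ below, then $\Fto_{W, \mathfrak{s}} = \Fto_{W_{1}, \mathfrak{s}|_{W_{1}}}\Fto_{W_{2}, \mathfrak{s}|_{W_{2}}}$.
\item\label{M:Degree} If $Y$ is a homology sphere then the groups are $\Z$-graded, $U$ has degree $-2$, and $\Hbar(Y) \simeq \F[U^{-1}, U]]$. If the $Y^{\pm}$ are homology spheres and $b_{1}(W) = b_{2}^{+}(W) = 0$, then both cobordism maps have degree $\frac{1}{4}(c_{1}(\mathfrak{s})^{2} + b_{2}(W))$ and $\Fbar_{W, \mathfrak{s}}$ is an isomorphism.
\item\label{M:Lens} The map $i$ is surjective for $S^{3}$ and for lens spaces. The kernel of $U$ on $\Hto(S^{3})$ is spanned by the unique nonzero element of lowest degree.
\end{enumerate}

A contact structure $\xi$ on $Y$ has a \emph{contact class} $c(\xi) \in \Hto(Y)$ \cite[\S 6]{KMOS}, for which we need two more properties.

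\begin{enumerate}[label=(M\arabic*), resume]
\item\label{M:Contact} We have $Uc(\xi) = 0$ for all $\xi$, and $c(\xi_{std}) \neq 0 \in \Hto(S^{3})$.
\item\label{M:Natural} If $(W, \omega)$ is a strong cobordism from $(Y^{-}, \xi^{-})$ to $(Y^{+}, \xi^{+})$ with canonical spin$^{c}$ structure $\mathfrak{s}_{\omega}$, then $\Fto_{W, \mathfrak{s}_{\omega}}c(\xi^{+}) = c(\xi^{-})$.
\end{enumerate}

Property \ref{M:Natural} is the main theorem of \cite{Echeverria}. The non-vanishing in \ref{M:Contact} is in \cite[\S 6]{KMOS}. The equation $Uc(\xi) = 0$ follows from Taubes' isomorphism with embedded contact homology \cite{Taubes}, which intertwines the $U$ maps and sends $c(\xi)$ to the class of the empty set of Reeb orbits.

\begin{defn}
The \emph{reduced contact class} $\cred(Y, \xi)$ is the image of $c(\xi)$ in $\Hto(Y)/\im i$.
\end{defn}

\begin{lemma}\label{Lemma:Monotone}
If there is a strong cobordism from $(Y^{-}, \xi^{-})$ to $(Y^{+}, \xi^{+})$ and $\cred(Y^{+}, \xi^{+}) = 0$, then $\cred(Y^{-}, \xi^{-}) = 0$. In particular, if $\Leg \prec \Leg^{+}$ for a Legendrian unknot $\Leg^{+}$ then $\cred(Y(\Leg)) = 0$.
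\end{lemma}

\begin{proof}
If $c(\xi^{+}) = i(x)$ then $c(\xi^{-}) = i(\Fbar_{W, \mathfrak{s}_{\omega}}x)$ by \ref{M:Maps} and \ref{M:Natural}. Legendrian surgery on an unknot has framing at most $-2$ and so gives a lens space. The second statement then follows from \ref{M:Lens} and Lemma \ref{Lemma:Cobordism}.
\end{proof}

\subsection{A non-vanishing criterion}

For a Legendrian knot $B \subset S^{1} \times S^{2}$, write $C(B)$ for the Weinstein domain obtained by attaching a handle to $S^{1} \times B^{3}$ along $B$. It is contractible when $B$ has winding number $1$.

\begin{prop}\label{Prop:Criterion}
Let $B$ be a Legendrian knot in standard form with winding number $1$, whose closure is smoothly slice, and for which
\begin{equation*}
\tb(B) = 1, \quad |\rot(B)| \geq 3.
\end{equation*}
Then $\cred(\partial C(B)) \neq 0$.
\end{prop}

\begin{proof}
Write $C = C(B)$ and $(Y_{0}, \xi_{0}) = \partial C$. Then $Y_{0}$ is a homology sphere, given by surgery on $A \cup B \subset S^{3}$ with both framings equal to $0$.

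\emph{A second homology ball.} Let $\Delta \subset B^{4}$ be a slice disk for the closure of $B$. The exterior of $\Delta$ has the homology of a circle and its boundary is the $0$ surgery on $B$. Let $C'$ be obtained from this exterior by attaching a smooth $2$-handle along $A$ with framing $0$. As $A$ links $B$ once, $C'$ is a homology ball. Its oriented boundary is $Y_{0}$.

Remove a $4$-ball from each of $C$ and $C'$, taking the $0$-handle in the case of $C$. We view the results as cobordisms from $S^{3}$ to $Y_{0}$ and keep the same names for them. Each has a unique spin$^{c}$ structure. By \ref{M:Natural} and \ref{M:Contact},
\begin{equation}\label{Eq:Nonzero}
\Fto_{C}c(\xi_{0}) = c(\xi_{std}) \neq 0.
\end{equation}
We will show that
\begin{equation}\label{Eq:Zero}
\Fto_{C'}c(\xi_{0}) = 0.
\end{equation}
This is enough. Indeed, by \ref{M:Degree} both $\Fbar_{C}$ and $\Fbar_{C'}$ are isomorphisms of degree $0$ between copies of $\F[U^{-1}, U]]$, so they are equal. By \ref{M:Maps}, the maps $\Fto_{C}$ and $\Fto_{C'}$ then agree on $\im i$. Equations \eqref{Eq:Nonzero} and \eqref{Eq:Zero} show that $c(\xi_{0}) \notin \im i$.

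\emph{A sphere of square $-1$.} Let $\gamma$ be a horizontal strand lying above the front of $B$, oriented so as to have winding number $1$. Attach a Weinstein handle to $Y_{0}$ along $\gamma$. This gives a strong cobordism $(V, \omega)$ from $(Y_{0}, \xi_{0})$ to some $(Y_{1}, \xi_{1})$. In the Kirby diagram, $\gamma$ is an unknot with framing $-1$ which is split from $B$.

The group $H_{2}(V) = H_{2}(C \cup V) \simeq \Z$ is generated by the difference $\sigma$ of the handles attached along $\gamma$ and $B$. According to \S \ref{Sec:Fronts},
\begin{equation*}
\sigma^{2} = -1, \quad \langle c_{1}(\mathfrak{s}_{\omega}), \sigma \rangle = \rot(\gamma) - \rot(B) = -\rot(B).
\end{equation*}
In particular $Y_{1}$ is a homology sphere.

Since $\gamma$ is split from $B$, we can choose $\Delta$ to be disjoint from a standard disk in $B^{4}$ bounded by $\gamma$. The union of that disk with the core of the handle attached along $\gamma$ is an embedded sphere
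\begin{equation*}
E \subset C' \cup V, \quad E^{2} = -1.
\end{equation*}
As $H_{2}(C' \cup V) = H_{2}(V)$, we have $[E] = \pm \sigma$. Let $\mathfrak{s}$ be the unique spin$^{c}$ structure on $C' \cup V$ extending $\mathfrak{s}_{\omega}$. Then $\langle c_{1}(\mathfrak{s}), [E] \rangle = \pm \rot(B)$.

\emph{Vanishing.} We may assume that the ball removed from $C'$ lies in a tubular neighborhood of $E$ and misses $E$. The boundary of this neighborhood is a $3$-sphere, which divides $C' \cup V$ into
\begin{enumerate}
\item a cobordism $N$ from $S^{3}$ to $S^{3}$, which is $\overline{\mathbb{CP}}{}^{2}$ with two balls removed, and
\item a cobordism $Z$ from $S^{3}$ to $Y_{1}$.
\end{enumerate}
Applying \ref{M:Natural} to $V$ and then \ref{M:Maps} twice,
\begin{equation*}
\Fto_{C'}c(\xi_{0}) = \Fto_{C'}\Fto_{V, \mathfrak{s}_{\omega}}c(\xi_{1}) = \Fto_{C' \cup V, \mathfrak{s}}c(\xi_{1}) = \Fto_{N, \mathfrak{s}}\Fto_{Z, \mathfrak{s}}c(\xi_{1}).
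\end{equation*}
By \ref{M:Contact}, the class $\Fto_{Z, \mathfrak{s}}c(\xi_{1}) \in \Hto(S^{3})$ is annihilated by $U$. So it is either zero or the element of lowest degree, by \ref{M:Lens}. By \ref{M:Degree},
\begin{equation*}
\deg \Fto_{N, \mathfrak{s}} = \tfrac{1}{4}\left(1 - \rot(B)^{2}\right) < 0.
\end{equation*}
Therefore $\Fto_{N, \mathfrak{s}}$ annihilates this class, which establishes Equation \eqref{Eq:Zero}.
\end{proof}

\section{Construction of the knots}\label{Sec:Knots}

\subsection{The pattern $B_{m}$}

Start with $2m+1$ horizontal strands in the annulus, numbered $0, \dots, 2m$ from bottom to top. For each $j = 1, \dots, m$ make two modifications, as shown in Figure \ref{Fig:Pattern}:
\begin{enumerate}
\item Insert a clasp between strands $2j-1$ and $2j$. That is, cut both strands, join the two left-hand ends by a right cusp, join the two right-hand ends by a left cusp, and let the cusps overlap so as to create two crossings. The two strands now form a Legendrian Whitehead double $W_{j}$ of the core.
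\item Away from the clasps, insert one crossing between strands $2j-2$ and $2j-1$.
\end{enumerate}
Write $W_{0}$ for strand $0$. The $j$th inserted crossing joins $W_{j-1}$ to $W_{j}$, so the result is a knot. We call it $B_{m}$.

\begin{figure}[h]
\begin{tikzpicture}[xscale=1.2, yscale=.55]
\draw[dashed] (0,-.5)--(0,5.5);
\draw[dashed] (7,-.5)--(7,5.5);
\foreach \y in {0,2}{
 \draw (0,\y)--(.7,\y) to[out=0,in=180] (2,\y+1)--(3.5,\y+1);
 \draw (0,\y+1)--(.7,\y+1) to[out=0,in=180] (2,\y)--(3.5,\y);}
\draw (0,4)--(3.5,4);
\draw (3.5,0)--(7,0);
\foreach \y in {1,3}{
 \draw (3.5,\y)--(4,\y) to[out=0,in=180] (5.6,\y+.5) to[out=180,in=0] (4,\y+1)--(3.5,\y+1);
 \draw (7,\y)--(6,\y) to[out=180,in=0] (4.4,\y+.5) to[out=0,in=180] (6,\y+1)--(7,\y+1);
 \draw[dotted, thick] (3,\y)--(3,\y+1);}
\draw[gray] (0,5)--(7,5);
\foreach \y in {0,...,4}{\node[left] at (0,\y) {\small $\y$};}
\node[left] at (0,5) {\small $\gamma$};
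\end{tikzpicture}
\caption{The front of $B_{2}$, together with the curve $\gamma$ from the proof of Proposition \ref{Prop:Criterion}. The dashed lines are identified. The dotted segments mark the pinches used in \S \ref{Sec:Cancel}.}
\label{Fig:Pattern}
\end{figure}

Orient strand $0$ to the right. Then strands $2j-2$ and $2j-1$ point in the same direction, while strands $2j-1$ and $2j$ point in opposite directions.

\begin{lemma}\label{Lemma:Pattern}
The knot $B_{m}$ has winding number $1$, $\tb = 2m$, and $\rot = 0$. Its closure is an unknot.
\end{lemma}

\begin{proof}
Each $W_{j}$ with $j \geq 1$ has winding number $0$. At each of the $3m$ crossings the two branches point in the same horizontal direction, so all crossings are positive. There are $m$ right cusps, giving $\tb = 3m - m$. Each clasp has one up cusp and one down cusp, giving $\rot = 0$.

The closures of the $W_{j}$ are drawn in disjoint concentric annuli. Each has at most two crossings and so is unknotted. Consecutive ones are joined by a single nugatory crossing. Hence the closure of $B_{m}$ is a connected sum of unknots.
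\end{proof}

\subsection{Canceling the $1$-handle}\label{Sec:Cancel}

Suppose that $R \subset S^{1} \times S^{2}$ is a Legendrian knot which is smoothly isotopic to the core. Legendrian surgery on $R$ yields a fillable contact structure on $S^{3}$, which is $\xi_{std}$ by \cite{Eliashberg}. So any Legendrian knot in the complement of $R$ determines a Legendrian knot in $\Sthree$.

\begin{prop}\label{Prop:Cancel}
After a Legendrian isotopy of $B_{m}$, there is a Legendrian knot $R$ in its complement, smoothly isotopic to the core, for which the image $\Leg_{m} \subset \Sthree$ of $B_{m}$ has a decomposable Lagrangian disk filling with $m$ saddles.
\end{prop}

\begin{proof}
\emph{Pinching.} For each $j$, pinch strands $2j-1$ and $2j$ just to the left of their clasp. This cuts off a standard unknot $U_{j}$ with two cusps and $\tb = -1$. Write $\ell$ for the remaining component, so that the pinched link is
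\begin{equation*}
\ell \cup U_{1} \cup \dots \cup U_{m}.
\end{equation*}
We recover $B_{m}$ by attaching saddles along $m$ short horizontal arcs $\eta_{j}$, each joining a right cusp of $\ell$ to the left cusp of $U_{j}$.

What remains of each $W_{j}$ with $j \geq 1$ is a long unknot, which bounds a disk in its own horizontal slab. These disks are joined in a chain to $W_{0}$ by half-twisted bands. Retracting them from top to bottom shows that $\ell$ is smoothly isotopic to the core.

The $U_{j}$ bound small disjoint disks, each of which meets $\ell$ transversely in one point. So there is a smooth isotopy of the pinched link taking $\ell$ to $S^{1} \times \{pt\}$ and the $U_{j}$ to small circles about $pt$ in distinct spheres $\{\theta_{j}\} \times S^{2}$. Each such circle also bounds the complementary disk in its sphere. We conclude that the $U_{j}$ bound pairwise disjoint disks
\begin{equation*}
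D_{j} \subset (S^{1} \times S^{2}) \setminus \ell.
\end{equation*}
The framing of $U_{j}$ determined by $D_{j}$ agrees with the one determined by the small disk.

\emph{The canceling circle.} Let $R$ be obtained by translating the front of $\ell$ upward by a small amount. Then $R$ is smoothly isotopic to the core and is disjoint from $\ell$, the $D_{j}$, and the $\eta_{j}$. Attach the saddles in neighborhoods of the $\eta_{j}$ which miss $R$. The result is a Legendrian isotopic copy of $B_{m}$ in the complement of $R$. We perform the surgery in a neighborhood $N(R)$ which misses all of these objects.

\emph{The pinched link after surgery.} Let $\mu$ and $\lambda$ be the meridian and the contact longitude on $\partial N(R)$. The exterior of $R$ is a solid torus with meridian $\mu$, and the surgery glues in a solid torus with meridian $\lambda - \mu$. Hence $\partial N(R)$ is a Heegaard torus for $S^{3}$. The knot $\ell$ is isotopic to $\lambda$ in the exterior of $R$, with its contact framing corresponding to the framing given by the torus. Since $\lambda$ meets each of $\mu$ and $\lambda - \mu$ once, it is an unknot whose torus framing is $\pm 1$. By the Bennequin inequality, $\tb(\ell) = -1$ in $\Sthree$.

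The disks $D_{j}$ are not affected by the surgery. So the pinched link becomes a smooth unlink in $\Sthree$, all of whose components have $\tb = -1$. In a tight contact $3$-manifold, topologically trivial Legendrian knots with the same $\tb$ and $\rot$ are Legendrian isotopic \cite{EF}. Apply this to each component in turn, working in the complement of the others. This moves the components to standard unknots in disjoint Darboux balls.

The pinched link is therefore filled by $m+1$ disjoint standard disks. Attaching the $m$ saddles gives a decomposable filling of $\Leg_{m}$. It is connected and has Euler characteristic $1$, so it is a disk.
\end{proof}

Stabilizations and connected sums are performed in small Darboux balls. For $B_{m}$ we always choose these balls to be disjoint from $N(R)$, so that the same operations are applied to $\Leg_{m}$.

\begin{lemma}\label{Lemma:Transfer}
Let $B$ be obtained from $B_{m}$ by stabilizations and connected sums with Legendrian knots in $\R^{3}$. Let $\Leg$ be obtained from $\Leg_{m}$ by the same operations. If $B$ satisfies the hypotheses of Proposition \ref{Prop:Criterion}, then there is no Lagrangian concordance from $\Leg$ to a Legendrian unknot.
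\end{lemma}

\begin{proof}
The contact manifold $Y(\Leg)$ is given by Legendrian surgery on $B \cup R \subset S^{1} \times S^{2}$. Attaching the handle along $R$ last, we see a strong cobordism from $\partial C(B)$ to $Y(\Leg)$. If the concordance existed then Lemma \ref{Lemma:Monotone} would give $\cred(Y(\Leg)) = 0$, and so $\cred(\partial C(B)) = 0$. This contradicts Proposition \ref{Prop:Criterion}.
\end{proof}

\section{Proofs of the main results}\label{Sec:Proofs}

\subsection{Stabilizations}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Take $\Leg_{m}$ from Proposition \ref{Prop:Cancel}, which gives the first statement. For the second, suppose that $S_{+}^{a}S_{-}^{b}\Leg_{m}$ is concordant to an unknot, with $a + b \leq 2m-1$ and $b \leq m-2$. The case $a \leq m-2$ is symmetric. By Equation \eqref{Eq:Stabilize} we can increase $a$ until $a + b = 2m-1$.

Set $B = S_{+}^{a}S_{-}^{b}B_{m}$. By Lemma \ref{Lemma:Pattern}, $B$ has winding number $1$, unknotted closure, and
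\begin{equation*}
\tb(B) = 2m - a - b = 1, \quad \rot(B) = a - b = 2m - 1 - 2b \geq 3.
\end{equation*}
This contradicts Lemma \ref{Lemma:Transfer}. Taking $a = b \leq m-2$ shows that $\st(\Leg_{m}) \geq m-1$. Finiteness of $\st(\Leg_{m})$ is \cite[Theorem 5.7]{DRG:Instability}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Infinite}]
By Theorem \ref{Thm:Main} we can choose $m_{1}, m_{2}, \dots$ for which the numbers $s_{i} = \st(\Leg_{m_{i}})$ are finite, strictly increasing, and at least $k$. Set $K_{i} = S_{+}^{k}S_{-}^{k}\Leg_{m_{i}}$. A knot with a Lagrangian disk filling has $\tb = -1$ and $\rot = 0$ \cite{Chantraine}, so the $K_{i}$ have the stated classical invariants.

Suppose that $K_{j} \prec K_{i}$. Stabilize this concordance $s_{i} - k$ times with each sign and concatenate it with a concordance from $S_{+}^{s_{i}}S_{-}^{s_{i}}\Leg_{m_{i}}$ to an unknot. This gives $s_{j} \leq s_{i}$, and so $j \leq i$.
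\end{proof}

\subsection{General tangles}

Fix a Legendrian tangle $T$. Joining its endpoints by Legendrian arcs outside of its ball, we obtain a Legendrian knot in $\R^{3}$ containing $T$. Let $J$ be the connected sum of this knot with a Legendrian representative of its reversed mirror image, performed away from the ball. Then $J$ contains $T$ and is smoothly slice.

Choose $m$ so large that $t = 2m + \tb(J) \geq |\rot(J)| + 3$, and set
\begin{equation*}
B = S_{+}^{t}(B_{m} \# J), \quad \Leg = S_{+}^{t}(\Leg_{m} \# J).
\end{equation*}
We keep all modifications away from the ball of $T$, so that both knots contain $T$. The closure of $B$ is smoothly isotopic to $J$, its winding number is $1$, and
\begin{equation*}
\tb(B) = 2m + \tb(J) + 1 - t = 1, \quad \rot(B) = \rot(J) + t \geq 3.
\end{equation*}
So $B$ satisfies the hypotheses of Proposition \ref{Prop:Criterion}.

\begin{proof}[Proof of Theorem \ref{Thm:Tangle}]
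The knot $\Leg$ is smoothly a connected sum of slice knots, and so is slice. The slice-Bennequin inequality \cite{Rudolph} gives $\tb(\Leg) + |\rot(\Leg)| \leq -1$. As $\tb + \rot$ is always odd, some stabilization of the standard unknot has the same classical invariants as $\Leg$. This proves the first statement, and the second is Lemma \ref{Lemma:Transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Embedding}]
Take the contractible domain $C(B)$. The double of a contractible $4$-manifold with one handle of each index $0, 1, 2$ is $S^{4}$ \cite{Mazur}, so $C(B)$ embeds smoothly in $\R^{4}$. If it embedded symplectically, then its complement in a large round ball would be a strong cobordism from $\partial C(B)$ to $\Sthree$. Property \ref{M:Lens} and Lemma \ref{Lemma:Monotone} would give $\cred(\partial C(B)) = 0$, contradicting Proposition \ref{Prop:Criterion}.
\end{proof}

\begin{rmk}
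We have no explicit upper bound for $\st(\Leg_{m})$, and we do not know if $\st$ is bounded in terms of the number of saddles in a disk filling. Our obstruction also says nothing about concordances going upward from an unknot.
\end{rmk}

\appendix

\section{Cobordisms from concordances}\label{App:Cobordism}

Here we prove Lemma \ref{Lemma:Cobordism}. The construction is standard, cf. \cite{BS}.

View the symplectization of $\Sthree$ as $\R^{4} \setminus \{0\}$. Choose round balls $X^{-} \subset X^{+}$ such that the concordance is cylindrical outside of a compact subset of the open region between their boundaries. Let $M^{\pm}$ be obtained by attaching a Weinstein handle to $X^{\pm}$ along $\Leg^{\pm}$, so that $\partial M^{\pm} = Y(\Leg^{\pm})$. Write $D^{\pm}$ for the core disks of these handles.

The union of $D^{+}$ with the part of the concordance lying between $\partial X^{-}$ and $\partial X^{+}$ is a smooth Lagrangian disk $D$ in the interior of $M^{+}$. It meets $X^{-}$ exactly along $\Leg^{-}$ and is tangent to the Liouville vector field near its boundary. The Liouville flows identify neighborhoods of $X^{-}$ in $M^{-}$ and in $M^{+}$, after slightly enlarging $M^{-}$ in its completion. This identification takes a collar of $\partial D^{-}$ to a collar of $\partial D$. Extend it to a diffeomorphism $D^{-} \rightarrow D$. By the relative form of the Lagrangian neighborhood theorem, it extends further to a symplectomorphism from a neighborhood of $X^{-} \cup D^{-}$ onto a neighborhood of $X^{-} \cup D$.

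The skeleton of $M^{-}$ is contained in $X^{-} \cup D^{-}$. So for large time, the backward Liouville flow takes $M^{-}$ into the domain of this symplectomorphism. We obtain a symplectic embedding of a rescaled copy of $M^{-}$ into the interior of $M^{+}$. The closure of its complement is a strong cobordism from $Y(\Leg^{-})$ to $Y(\Leg^{+})$. \qed

\end{document}
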